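# The permutation Tutte threshold for simple graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging the activities of a spanning tree over all orderings of the edges gives the permutation Tutte polynomial $\widetilde t(x,y)$ of that tree. Li, Ge and Ma proved that $\widetilde t(x,0)\,\widetilde t(0,x)\ge1$ holds for all spanning trees of all loopless bridgeless multigraphs exactly when $x\ge x_*=2.23375\ldots$ They left open the corresponding threshold for simple graphs. We prove that it is again $x_*$. This value is already the threshold for simple series-parallel graphs of maximum degree four, and for graphs of maximum degree four and arbitrarily large girth. The degree bound is optimal: for simple graphs of maximum degree three, the threshold is strictly smaller.

**Summary.**
1. Introduction
2. Preliminaries
3. Layered graphs
4. The threshold for simple graphs
5. A counterpart for maximum degree three
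6. A detailed example

## 1. Introduction

This paper is about the contribution of a single spanning tree to the Tutte polynomial. For a connected graph $G$ whose edges are linearly ordered, Tutte [14] showed that
$$t(G;x,y)=\sum_T x^{\iota(T)}y^{\varepsilon(T)},$$
where $\iota(T)$ and $\varepsilon(T)$ are the internal and external activities of the spanning tree $T$. Beke, Csáji, Csikvári and Pituk [2] averaged this expression over all orderings:
$$t(G;x,y)=\sum_T\widetilde t(T;x,y),\qquad \widetilde t(T;x,y)=\mathbb E\bigl[x^{\iota(T)}y^{\varepsilon(T)}\bigr].$$

Put
$$\Pi_x(G,T)=\widetilde t(T;x,0)\ \widetilde t(T;0,x).$$
If $\Pi_x(G,T)\ge1$ for every $T$, then the Cauchy–Schwarz inequality gives
$$t(G;x,0)\,t(G;0,x)\ge t(G;1,1)^2.\tag{1}$$
At $x=2$, this is the multiplicative Merino–Welsh inequality [5, 12], which compares acyclic orientations and totally cyclic orientations with spanning trees.

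The *threshold* of a class of connected loopless bridgeless graphs is the least $x\ge0$ such that $\Pi_x(G,T)\ge1$ for every $G$ in the class and every spanning tree $T$ of $G$. Answering a problem of Csikvári, Li, Ge and Ma [10] showed that the threshold of the class of all such multigraphs is the real root $x_*=2.2337519\ldots$ of
$$2x^3-7x^2+7x-3=0.$$
Their extremal examples have many parallel pairs and cannot come from simple graphs. They leave the threshold for simple graphs as an open question [10, Section 5].

The two thresholds might be expected to differ. Theta graphs, the natural simple examples, give only the lower bound $x_0=2.22668\ldots$, the largest root of $x^3=9(x-1)$. This smaller number is the sharp constant in (1) for matroids [4, 11].

**Theorem 1.1.** *The threshold for simple bridgeless graphs is $x_*$. More precisely, each of the following classes has threshold $x_*$:*

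1. *simple 2-connected series-parallel graphs of maximum degree at most four;*
2. *2-connected graphs of maximum degree at most four and girth at least $g$, for any fixed $g\ge3$.*

**Theorem 1.2.** *The threshold for simple bridgeless graphs of maximum degree at most three is strictly smaller than $x_*$.*

The upper bound in Theorem 1.1 is the theorem of [10]. Our contribution is the matching construction, together with Theorem 1.2.

The construction has three steps. In Section 3, we build graphs from nested layers around a path, and we bound $\Pi_x$ by a product with one factor per layer. In Section 4.1, we choose the composition of a layer. It contains path edges, rungs of length one and rungs of length two, in the proportions
$$(2+b^2)\ :\ 1\ :\ 2b,\qquad\text{where } b=1/(x_*-1).$$
In Section 4.2, we place the rungs. Since $(2+b^2)-1-2b=(1-b)^2>0$, there are slightly fewer rungs than path edges. This leaves just enough room for maximum degree four.

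In Section 5, we prove Theorem 1.2 by showing that degree three is incompatible with such proportions. Section 6 gives an explicit example.

**Further notes on the scope of this paper.** We do not settle the Merino–Welsh conjecture, and our graphs are not counterexamples to it. Our results locate the limit of proofs of (1) that bound each spanning tree separately. We also do not determine the exact threshold in Theorem 1.2.

**Further literature notes.** Inequality (1) was proved for $x=3$ by Jackson [9] and for $x=2.355$ by Csikvári [6]. It fails for matroids when $x<x_0$ [1]. At $x=2$, it holds for series-parallel graphs [13], and recent preprints prove it for graphs of minimum degree at least three [3] and for simple graphs [8].

Complete bipartite graphs with leaves on one side were used as examples in [2]. Conditioning on a largest label is used in [6] and [10]. The functions $P_k,Q_k$ below, the number $b$ and identity (3) are taken from [10]. The greedy placement for large girth follows a classical idea, see Erdős and Sachs [7].

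## 2. Preliminaries

### 2.1. Activities for a random ordering

Graphs are finite and connected, and have at least one edge. Let $T$ be a spanning tree of $G=(V,E)$. The edges of $E\setminus T$ are called *chords*.

The *fundamental graph* $H[T]$ is the bipartite graph with sides $T$ and $E\setminus T$, in which a chord is adjacent to the tree edges of its fundamental cycle. It has no isolated vertex if $G$ is loopless and bridgeless. It is connected if $G$ is simple and 2-connected.

We order $E$ by independent uniform labels in $[0,1]$. An edge is *active* if its label exceeds the labels of all its neighbours in $H[T]$. Then $\iota(T)$ counts active tree edges and $\varepsilon(T)$ counts active chords. We use $0^0=1$.

The function $\Pi_x(G,T)$ is a polynomial in $x$ with nonnegative coefficients and degree at most $|E|$. Hence, for $0\le x\le x'$ with $x'>0$,
$$(x/x')^{|E|}\,\Pi_{x'}\ \le\ \Pi_x\ \le\ \Pi_{x'}.\tag{2}$$

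### 2.2. Local functions

For $x\ge1$, an integer $k\ge0$ and $0\le t\le1$, let
$$P_k(t)=\frac{x-(x-1)t^{k+1}}{k+1},\qquad Q_k(t)=\int_0^tP_0(u)^k\,du.$$
Thus $Q_0(t)=t$ and $Q_1(t)=xt-(x-1)t^2/2$.

All these functions are nondecreasing in $x$, and $Q_1(t)$ is strictly increasing in $x$ when $t>0$. As functions of $t\in(0,1]$, the four functions $P_0,P_1,Q_0,Q_1$ are positive, concave and at most $x$.

The number $b=1/(x_*-1)=0.81053\ldots$ satisfies $2/b=1+b+b^2$. At $x=x_*$ we have
$$P_0(b)=\frac1b,\qquad Q_1(b)=1+\frac b2,\qquad P_1(b)=\frac12\Bigl(1+\frac1b-b\Bigr).$$
Since $P_1(b)Q_1(b)=(3+2/b-b-b^2)/4$, it follows that
$$P_0(b)Q_0(b)=P_1(b)Q_1(b)=1\qquad(x=x_*).\tag{3}$$

### 2.3. Known lower bounds

**Theorem 2.1** ([10, Theorem 1.4]). *If $G$ is loopless and bridgeless, then $\Pi_{x_*}(G,T)>1$ for every spanning tree $T$.*

The next two statements are needed only in Section 5. In both, $H[T]$ is connected and is not a star. Let $A_0$, resp. $B_0$, be the set of tree edges, resp. chords, that are not leaves of $H[T]$. For $e\in A_0\cup B_0$, let $d_e$ be its degree in $H[T]$, and let $k_e$ be the number of leaves adjacent to it.

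**Proposition 2.2** ([10, Lemma 2.2, (2.7), (2.8)]). *For $x>1$ and $s,t\in(0,1]$,*
$$\Pi_x(G,T)\ \ge\ \prod_{e\in A_0}\frac{d_e}{d_e+1}P_{k_e}(t)Q_{k_e}(s)\ \prod_{e\in B_0}\frac{d_e}{d_e+1}P_{k_e}(s)Q_{k_e}(t).$$

This is the cited lemma for the partition into singletons, with cutoff $s$ on $A_0$ and cutoff $t$ on $B_0$. We have simplified its factors using $Q_k(c)-c^{d+1}/(d+1)\ge Q_k(c)\,d/(d+1)$, which follows from $Q_k(c)\ge c$.

**Proposition 2.3** ([10, Section 3: Lemmas 3.1 and 3.2 and their proofs]). *The set $A_0\cup B_0$ has a partition into parts $U$ of size one or two, with associated numbers $\varphi(U)>1$, such that $\Pi_{x_*}(G,T)\ge\prod_U\varphi(U)$. Moreover:*

- *for each $D$, there is $\eta_D>0$, independent of $G$ and $T$, such that $\varphi(U)\ge1+\eta_D$ whenever $U$ contains an element of degree at most $D$;*
- *an element $e$ with $k_e\ge2$ forms a part by itself, and $\varphi(\{e\})\ge(49/45)^{k_e-1}$.*

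In the notation of [10], $\varphi$ is $J_AJ_B$ for a matched pair, $J_AJ_B/\lambda^2$ for a vertex of $I$, and $\lambda^jJ_AJ_B$ for any other vertex. Their Lemma 3.1 bounds the first two kinds below by constants greater than one. The third kind is given by their formula (3.4), so it takes finitely many values when the degree is bounded. For $k\ge2$, their lower bound for it exceeds $49/45$ at $k=2$, and is multiplied by more than $9x_*/16>49/45$ whenever $k$ increases by one.

## 3. Layered graphs

### 3.1. Definition - Fundamental cycles and cocycles

**Definition 3.1.** Let $w,L\ge1$ and $p,q\ge0$ be integers, with $p+q\ge1$. A *layered graph of type $(w,p,q)$ with $L$ layers* is built as follows.

- The *spine* is the path with successive vertices $-wL,\dots,-1,0,1,\dots,wL$. Its two ends are joined by a *closing edge*.
- For $1\le j\le L$, *layer $j$* contains the vertices $\pm i$ with $(j-1)w<i\le jw$. It also contains the $2w$ spine edges $\{i-1,i\}$ and $\{-i,-i+1\}$, for these values of $i$.
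- Each layer has $p$ *short rungs* and $q$ *long rungs*. Every rung joins a negative vertex of the layer to a positive vertex of the same layer. A short rung is an edge. A long rung is a path of length two through a new vertex.

In each long rung, one of the two edges is chosen and called a *stub*. The *distinguished spanning tree* $T$ consists of the spine and the stubs.

A layered graph is a cycle with ears attached, so it is 2-connected. Each rung contains exactly one chord.

**Observation 3.2.** Wherever the rungs are placed, the following properties hold.

1. A stub has exactly one neighbour in $H[T]$, namely the chord of its rung.
2. For $j\ge2$, each chord of layer $j$ is adjacent in $H[T]$ to every spine edge of layer $j-1$.

Indeed, the middle vertex of a long rung is a leaf of $T$ and has degree two in $G$. Also, the spine path between the ends of a rung contains the spine edges of all earlier layers.

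### 3.2. Activities layer by layer - A product bound

For $x\ge1$, define
$$I=\int_0^1P_0(t)^{2w}\ d\bigl(t^pQ_1(t)^q\bigr),\qquad J=\int_0^1P_0(t)^pP_1(t)^q\ d\bigl(t^{2w}\bigr).$$

**Proposition 3.3.** *For a layered graph and its distinguished spanning tree,*
$$\widetilde t(T;x,0)\le x^{2w+q}\,I^{L-1},\qquad \widetilde t(T;0,x)\le x^{p+q+1}\,J^{L-1}.$$

*Proof.*

— *Internal activity part.* We have $\widetilde t(T;x,0)\le\mathbb E[x^{\iota(T)}]$. Condition on the labels of all chords. The activities of the tree edges are then independent.

A stub whose chord has label $u$ contributes the factor $u+x(1-u)=P_0(u)$. For $j\ge2$, let $t_j$ be the largest label of a chord of layer $j$. By Observation 3.2, a spine edge of layer $j-1$ can be active only if its label exceeds $t_j$. So it contributes at most $P_0(t_j)$.

The $2w$ spine edges of layer $L$ and the $q$ stubs of layer 1 contribute at most $x$ each. The remaining factors are bounded by
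$$\prod_{j=2}^L\Bigl(P_0(t_j)^{2w}\prod_eP_0(u_e)\Bigr),$$
where $e$ runs over the chords of the long rungs of layer $j$, and $u_e$ is the label of $e$.

These $L-1$ factors are independent. For each layer,
$$\mathbb E\Bigl[\mathbf 1_{t_j\le t}\prod_eP_0(u_e)\Bigr]=t^pQ_1(t)^q.$$
Hence each factor has expectation $I$.

— *External activity part.* We have
$$\widetilde t(T;0,x)\le\mathbb E\bigl[x^{\varepsilon(T)}\,\mathbf 1_{\text{no stub is active}}\bigr].$$
Condition on the labels of the spine edges, and let $z_j$ be the largest of them in layer $j$.

For $j\ge2$, a chord of layer $j$ can be active only if its label exceeds $z_{j-1}$. Give it weight $x$ whenever this happens, and weight 1 otherwise. This can only increase the expectation, and the weights of distinct rungs are now conditionally independent.

A short rung contributes $P_0(z_{j-1})$. If the chord of a long rung has label $u$, then its stub is inactive with probability $u$. So a long rung contributes
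$$\int_0^{z_{j-1}}u\,du+x\int_{z_{j-1}}^1u\,du=P_1(z_{j-1}).$$
The closing edge and the $p+q$ rungs of layer 1 contribute at most $x$ each.

Finally, $z_1,\dots,z_{L-1}$ are independent, each with distribution function $t^{2w}$. Taking expectations gives $J^{L-1}$. ∎

## 4. The threshold for simple graphs

### 4.1. The critical proportions

For $x\ge1$, put
$$\Phi_x(t)=P_0(t)^{2+b^2}\ t\ Q_1(t)^{2b},\qquad \Psi_x(t)=t^{2+b^2}\ P_0(t)\ P_1(t)^{2b},$$
and let $\mu(x)=\max_{[0,1]}\Phi_x\cdot\max_{[0,1]}\Psi_x$.

**Lemma 4.1.** *We have $\mu(x_*)=1$, and $\mu(x)<1$ for $1\le x<x_*$.*

*Proof.* Let $x=x_*$. Both $\log\Phi_x$ and $\log\Psi_x$ are concave on $(0,1]$. We have $P_0'(b)=-1/b$, $Q_1'(b)=1/b$ and $P_1'(b)=-1$. Using (3), we get
$$\frac{P_0'(b)}{P_0(b)}=-1,\qquad\frac{Q_1'(b)}{Q_1(b)}=\frac{P_1(b)}b,\qquad\frac{P_1'(b)}{P_1(b)}=-Q_1(b).$$
Therefore
$$(\log\Phi_x)'(b)=-(2+b^2)+\frac1b+\Bigl(1+\frac1b-b\Bigr)=\frac2b-1-b-b^2=0,$$
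$$(\log\Psi_x)'(b)=\frac{2+b^2}b-1-b(2+b)=\frac2b-1-b-b^2=0.$$
So both maxima are attained at $b$. By (3), their product is 1.

Now let $1\le x<x_*$. Then $\Psi_x\le\Psi_{x_*}$ on $[0,1]$, and $\Phi_x<\Phi_{x_*}$ on $(0,1]$. Since $\Phi_x$ attains its maximum at a positive point, $\mu(x)<\mu(x_*)$. ∎

**Proposition 4.2.** *For a positive integer $N$, let*
$$w=\Bigl\lceil\frac{(2+b^2)N}2\Bigr\rceil+1,\qquad p=N+1,\qquad q=\lceil2bN\rceil.$$
*Then $2w-p-q\ge(1-b)^2N$. Moreover, for each fixed $x$ with $1\le x<x_*$, we have $IJ<1$ for all sufficiently large $N$.*

*Proof.* We have $(2+b^2)N+2\le2w\le(2+b^2)N+4$ and $2bN\le q\le2bN+1$. This gives the first claim.

Since $P_0$ is nonincreasing, $t\,Q_1'(t)=tP_0(t)\le Q_1(t)$. Hence
$$\frac d{dt}\bigl(t^pQ_1(t)^q\bigr)\le(p+q)\,t^NQ_1(t)^q.$$
Recall that $P_0,P_1,Q_1$ are at most $x$. Bounding the surplus powers accordingly, we get
$$I\le(p+q)\,x^5\,(\max\Phi_x)^N,\qquad J\le2w\,x^2\,(\max\Psi_x)^N.$$
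Thus $IJ\le2w(p+q)\,x^7\mu(x)^N$. This tends to zero by Lemma 4.1. ∎

### 4.2. Placing the rungs - Proof of the main theorem

**Proposition 4.3.** *Let $L\ge1$.*

1. *If $2w-p-q\ge2$, then some layered graph of type $(w,p,q)$ with $L$ layers is simple, series-parallel and of maximum degree at most four.*
2. *If $g\ge3$ and $2w-p-q\ge2\cdot4^g$, then some such layered graph has girth at least $g$ and maximum degree at most four.*

*Proof.* (1) In layer $j$, consider the pairs
$$(-i,\ i)\quad\text{and}\quad(-i-1,\ i),\qquad(j-1)w<i<jw.$$
These are $2w-2$ distinct pairs of vertices of the layer. Place the $p+q$ rungs on distinct pairs from this list.

No listed pair is joined by a spine edge or by the closing edge, so the graph is simple. Each vertex belongs to at most two pairs, so all degrees are at most four.

Over all layers, the intervals spanned by these pairs are nested. Hence the rungs can be drawn without crossings inside the cycle formed by the spine and the closing edge. The graph is therefore a subdivision of a 2-connected outerplanar graph, and so it is series-parallel.

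(2) Start from the cycle formed by the spine and the closing edge. Its length is $2wL+1\ge g$. Add the rungs one at a time, with at most two rungs ending at each vertex.

Consider the moment when a rung is to be added to some layer. Each half of the layer has $w$ vertices and carries fewer than $p+q$ rung ends. So each half has more than $(2w-p-q)/2\ge4^g$ vertices that can accept another rung.

Choose such a vertex $u$ in the negative half. Since all degrees are at most four, fewer than $4^g$ vertices are within distance $g-1$ of $u$. We can therefore choose an available vertex $v$ in the positive half at distance at least $g$ from $u$. A rung between $u$ and $v$ creates no cycle shorter than $g$. ∎

*Proof of Theorem 1.1.* By Theorem 2.1, all the thresholds in question are at most $x_*$.

Fix $1\le x<x_*$ and $g\ge3$. By Proposition 4.2, we can choose $(w,p,q)$ with $IJ<1$ and $2w-p-q\ge2\cdot4^g$. For each $L$, Proposition 4.3 gives a layered graph $G$ in either of the two classes. By Proposition 3.3, its distinguished spanning tree satisfies
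$$\Pi_x(G,T)\le x^{2w+p+2q+1}\,(IJ)^{L-1}.$$
The right-hand side is less than 1 for large $L$. The case $0\le x<1$ follows from the case $x=1$ and (2). ∎

**Remark 4.4.** These graphs have $L(2w+p+2q)+1$ edges. So, for every fixed $x<x_*$, the product $\Pi_x$ can be exponentially small in the number of edges, within either class.

**Corollary 4.5.** *The threshold for loopless 3-edge-connected planar graphs is $x_*$. So is the threshold for loopless bridgeless graphs of minimum degree at least three.*

*Proof.* A planar dual of a simple 2-connected plane graph is loopless and 3-edge-connected. Passing to the complementary spanning tree in the dual exchanges the two sides of the fundamental graph, so it preserves $\Pi_x$. Apply Theorem 1.1(1) and Theorem 2.1. ∎

## 5. A counterpart for maximum degree three

In this section, $G$ is simple and bridgeless, has maximum degree at most three, and has $m$ edges. Such a graph is 2-connected.

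Let $T$ be a spanning tree of $G$. Since $G$ is simple, every chord has degree at least two in $H[T]$. So all leaves of $H[T]$ are tree edges. We use the following parameters:

- $\beta$ is the number of chords;
- $a$ is the number of tree edges that are not leaves of $H[T]$;
- $\nu$ is the number of vertices of $H[T]$ with degree between 2 and 100;
- $\sigma=\sum_e\max(k_e-1,0)$, summed over the chords;
- $\rho=\nu+\sigma$.

The proof compares two estimates. When $\rho$ is large, Proposition 2.3 gives an exponential gain. When $\rho$ is small, there are too many tree edges per chord, and Proposition 2.2 gives an exponential gain.

### 5.1. Counting tree edges

**Lemma 5.1.** *We have $2\beta\le a+\nu+2$ and $m\le2a+\rho+2$.*

*Proof.* The *load* of an edge of $G$ is the number of fundamental cycles containing it. A chord has load 1. The load of a tree edge is its degree in $H[T]$, which is at least 1.

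A cycle through a vertex uses exactly two of the edges at that vertex. Hence the loads at any vertex have an even sum, and each of them is at most the sum of the others.

Let $F$ be the forest formed by the $a$ edges of load at least two, without isolated vertices. Let $c$ be its number of components. The three loads at a vertex of degree three cannot all equal 1, so every such vertex lies in $F$. There are $2m-2|V|=2\beta-2$ vertices of degree three. Therefore $a+c\ge2\beta-2$.

Each component of $F$ has an end vertex. At this vertex there are at most two other edges of $G$, each of load 1. So the edge of $F$ at this vertex has load exactly 2. It follows that $c\le\nu$, which proves the first inequality.

The graph $H[T]$ has at most $\beta+\sigma$ leaves. Thus $m\le a+2\beta+\sigma\le2a+\rho+2$. ∎

### 5.2. Two estimates - An exponential gain at $x_*$

**Lemma 5.2.** *There is an absolute constant $\eta>0$ such that, if $G$ is not a cycle, then*
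$$\Pi_{x_*}(G,T)\ge(1+\eta)^{\rho}\qquad\text{and}\qquad\Pi_{x_*}(G,T)\ge\tfrac45\,(1.002)^m\,5^{-\rho}.$$

*Proof.* Here $H[T]$ is connected and is not a star. Proposition 2.3 gives both $\Pi_{x_*}\ge(1+\eta_{100})^{\nu/2}$ and $\Pi_{x_*}\ge(49/45)^\sigma$. Their geometric mean gives the first estimate.

For the second, apply Proposition 2.2 with $t=3/4$ and $s=7/8$. Since $x_*>11/5$, we may bound the functions below by their values at $x=11/5$.

An element of $A_0$ has $k_e=0$, and
$$P_0(t)Q_0(s)\ge\tfrac{13}{10}\cdot\tfrac78>\tfrac98.$$
For chords with $k_e=0$ and $k_e=1$, respectively,
$$P_0(s)Q_0(t)\ge\tfrac{23}{20}\cdot\tfrac34>\tfrac56,\qquad P_1(s)Q_1(t)\ge\tfrac{41}{64}\cdot\tfrac{21}{16}>\tfrac56.$$
For $k\ge2$, the bounds $P_k(s)\ge1/(k+1)$ and $Q_k(t)\ge t$ give
$$P_k(s)Q_k(t)\ge\frac3{4(k+1)}\ge\frac56\cdot4^{1-k}.$$
Finally, $d_e/(d_e+1)$ is always at least $2/3$, and it is at least $100/101$ when $d_e>100$. Altogether,
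$$\Pi_{x_*}\ge\Bigl(\frac98\Bigr)^a\Bigl(\frac56\Bigr)^\beta\,4^{-\sigma}\Bigl(\frac23\Bigr)^\nu\Bigl(\frac{100}{101}\Bigr)^m.$$

Let $\gamma=(135/128)^{1/4}$, so that $\gamma^2=\frac98\sqrt{5/6}$ and $1.013<\gamma<1.014$. Using $\frac23\sqrt{5/6}>\frac14$ and the two inequalities of Lemma 5.1, we get
$$\Pi_{x_*}\ \ge\ \frac56\,\gamma^{2a}\,4^{-\rho}\Bigl(\frac{100}{101}\Bigr)^m\ \ge\ \frac5{6\gamma^2}\Bigl(\frac{100\gamma}{101}\Bigr)^m(4\gamma)^{-\rho}.$$
This implies the second estimate. ∎

*Proof of Theorem 1.2.* Choose $\theta\in(0,1)$ with $(1+\eta)^{1-\theta}=5^\theta$. Take the geometric mean of the two estimates of Lemma 5.2, with weights $1-\theta$ and $\theta$. The parameter $\rho$ cancels, and we obtain
$$\Pi_{x_*}(G,T)\ge(4/5)^\theta\,(1.002)^{\theta m}$$
whenever $G$ is not a cycle.

If $G$ is a cycle, then $\widetilde t(T;0,x)=x/m$ and $\widetilde t(T;x,0)=(x+\dots+x^{m-1})/m$. Hence $\Pi_{x_*}\ge x_*^m/m^2$.

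So $\Pi_{x_*}(G,T)\ge(1.001)^{\theta m}$ for all but finitely many pairs $(G,T)$. Each remaining pair satisfies $\Pi_{x_*}(G,T)>1$, by Theorem 2.1. Consequently, there is a constant $\kappa>1$ such that $\Pi_{x_*}(G,T)\ge\kappa^m$ for every pair.

By (2), we conclude that $\Pi_x(G,T)\ge1$ at $x=x_*/\kappa<x_*$. ∎

## 6. A detailed example

Take $x=2$ and the type $(w,p,q)=(12,0,22)$. Since $2w-p-q=2$, Proposition 4.3(1) applies.

In the integral $I$, substitute $v=(2-t)^2/4$. Then $P_0(t)^{24}=2^{24}v^{12}$ and $Q_1(t)=2(1-v)$, so
$$I=2^{46}\int_{1/4}^1 22\,v^{12}(1-v)^{21}\,dv\ \le\ 2^{46}\Big/\binom{34}{12}.$$
In the integral $J$, substitute $v=t^2/2$. Then $P_1(t)=1-v$ and $t^{24}=2^{12}v^{12}$, so
$$J=2^{12}\int_0^{1/2}12\,v^{11}(1-v)^{22}\,dv\ \le\ 2^{12}\Big/\binom{34}{12}.$$
Therefore
$$IJ\le\Bigl(\frac{2^{29}}{548354040}\Bigr)^2<0.96.$$
Proposition 3.3 gives $\Pi_2\le2^{69}(0.96)^{L-1}$, which is less than 1 for $L\ge1201$.

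This example has no short rungs, and it has about one long rung per spine edge. For the proportions $1:0:1$ and $x\ge2$, the analogue of $\mu(x)$ is
$$\max_t P_0(t)Q_1(t)\ \cdot\ \max_t tP_1(t)=\Bigl(\frac{x^3}{9(x-1)}\Bigr)^{3/2}.$$
This reaches 1 at $x_0$. The short rungs, in the proportions of Section 4.1, raise the bound from $x_0$ to $x_*$.
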